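\documentclass{article}

\usepackage{times}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{A Short Proof of Equilibrium Existence in the\\ Multiplayer General Lotto Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper, we revisit the multiplayer General Lotto game, in which players bid on several battlefields and each budget limits only the expected total bid.
Liu, Ni, Shen, Wang and Zhang proved that this game has a Nash equilibrium for arbitrary positive budgets and player-specific positive valuations.
We give a proof of their theorem that takes about a page and uses only Nash's theorem for finite games and textbook facts about weak convergence.
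We restrict each player to finitely many feasible strategies and pass to a limit.
Outbidding is almost free, so each player's limiting payoff is at least what she would earn by winning all her ties.
Since every battlefield has only one winner, the limit has no ties and is an equilibrium.
The argument needs no bound on the bids and no information about the shape of the equilibrium distributions.
\end{abstract}

\section{Introduction}
The Colonel Blotto game, which goes back to \citet{borel}, is a basic model of competition with limited resources.
The players divide their budgets among several battlefields, and each battlefield goes to the player who commits the most to it.
In the General Lotto (GL) game, a player may randomize freely as long as her expected total commitment stays within her budget.

For two players, \citet{kovenock} construct equilibria of the GL game explicitly, allowing unequal budgets and player-specific valuations.
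\citet{liu} prove that an equilibrium exists for any number of players.
They cap the bids, place them on a grid, apply Kakutani's theorem, and then refine the grid.
Their proof has to overcome three difficulties:
\begin{enumerate}
    \item The budget constraint cuts through the simplex of distributions on the grid, so the grid game is not presented as an ordinary finite game.
    \item The true bid space is unbounded.
    They prove that a cap of $2^{2n+3}$ times the largest budget does not bind, where $n$ is the number of players.
    \item Utilities jump at ties.
    They prove that the limiting distribution functions are continuous, with separate arguments at zero and at positive bids, and deduce uniform convergence of the utilities.
\end{enumerate}
The last two points take up most of their proof.
We show that the existence theorem requires neither analysis.

\subsection{Our Contribution}
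We give a self-contained proof of the existence theorem of \citet[Theorem~1]{liu} in its full generality.
The three difficulties are handled as follows:
\begin{itemize}
    \item We discretize the set of feasible strategies instead of the set of bids.
    Mixtures of feasible strategies are feasible, so Nash's theorem applies as it stands.
    \item We do not cap the bids.
    The budget constraint already makes each strategy set weakly compact.
    \item We deal with all ties at once, at zero or elsewhere, by using the fact that the winning probabilities on a battlefield add up to one.
    The only deviation we construct adds a small constant to every bid.
\end{itemize}
The proof also shows that the resulting profile is an equilibrium under every tie-breaking rule.

\subsection{Related Work}
Games in which players choose distributions under a mean constraint were studied by \citet{bell}, \citet{myerson} and \citet{hart}, among others.
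\citet{alpern} treat constant-sum contests in which each player picks a score distribution from a convex set.
\citet{boix} solve multiplayer Lotto and Blotto games in symmetric settings, and \citet{bichler} prove PPAD-hardness for discrete multiplayer Blotto games with player-specific values.
To our knowledge, the only earlier proof written for the general multiplayer GL game is that of \citet{liu}.
We share with it the plan of taking a limit of equilibria of simpler games.

The ideas we use come from the literature on discontinuous games.
\citet{simon} approximate a game by finite games and keep track of the limiting payoffs as an endogenous sharing rule; the numbers $p_{i,j}$ in our proof play this role.
\citet{jackson} obtain equilibria of auctions by showing that the sharing rule does not matter, because ties have probability zero.
The argument that a tie would leave some bidder a profitable small raise also underlies the treatment of auctions by \citet{reny} through better-reply security.
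\citet{olszewski} develop that approach for general games with ties, and \citet{whitmeyer} applies Reny's results to symmetric competition in distributions.
\citet{govindan} work with an auxiliary auction in which all highest bidders win, which corresponds to our utility $U_i^+$.
These works are the closest in method to ours.
Our contribution is a short and direct form of the argument for the GL game, which invokes none of their existence theorems.

\section{Preliminaries}
There are $n$ players and $m$ battlefields, and we write $[n]=\{1,\dots,n\}$.
Player $i$ has a budget $B_i>0$ and values battlefield $j$ at $v_{i,j}>0$.
A \emph{strategy} of player $i$ is a tuple $F_i=(F_{i,j})_{j\in[m]}$ of probability distributions on $[0,\infty)$, one for each of her bids.
Her feasible strategies form the convex set
\begin{align*}
    \mathcal{F}_i := \Big\{ F_i : \sum\nolimits_{j\in[m]} \mathbb{E}_{X\sim F_{i,j}}[X] \le B_i \Big\},
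\end{align*}
and $\mathcal{F}:=\prod_{i\in[n]}\mathcal{F}_i$ is the set of profiles.

Under a profile $F$, the bids $X_{i,j}\sim F_{i,j}$ are drawn independently.
Each battlefield is awarded to one of its highest bidders, chosen uniformly at random.
Let $w_{i,j}(F)$ be the probability that player $i$ wins battlefield $j$.
Then
\begin{align}\label{eq-sum}
    \sum\nolimits_{i\in[n]} w_{i,j}(F)=1 \quad\text{for every } j\in[m].
\end{align}
The utility of player $i$ is $U_i(F):=\sum_{j} v_{i,j}\,w_{i,j}(F)$.
It is affine in each player's strategy when the other strategies are held fixed.
We write $(G,F_{-i})$ for the profile in which $F_i$ is replaced by $G$.
A profile $F\in\mathcal{F}$ is a \emph{Nash equilibrium} if $U_i(G,F_{-i})\le U_i(F)$ for all $i\in[n]$ and $G\in\mathcal{F}_i$.

We also use the winning probabilities of a player who loses all her ties, and of one who wins them all:
\begin{align*}
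    w^-_{i,j}(F) &:= \Pr[X_{i,j} > X_{i',j} \text{ for all } i'\ne i], \\
    w^+_{i,j}(F) &:= \Pr[X_{i,j} \ge X_{i',j} \text{ for all } i'\ne i].
\end{align*}
Put $U_i^{\pm}:=\sum_j v_{i,j}\,w^{\pm}_{i,j}$.
Clearly $w^-_{i,j}\le w_{i,j}\le w^+_{i,j}$ and $U_i^-\le U_i\le U_i^+$.

Convergence of strategies means weak convergence of each coordinate, and we fix a metric for this topology on each $\mathcal{F}_i$.
The first lemma is a routine consequence of the Prokhorov and portmanteau theorems.
Its proof is in Appendix~\ref{appendix-sec-2}.

\begin{lemma}\label{lem-compact}
    Each $\mathcal{F}_i$ is compact.
    If $F^k\to F$ in $\mathcal{F}$, then for all $i$ and $j$,
    \begin{align*}
        w^-_{i,j}(F)\le\liminf_{k} w^-_{i,j}(F^k)
        \quad\text{and}\quad
        \limsup_{k} w^+_{i,j}(F^k)\le w^+_{i,j}(F).
    \end{align*}
\end{lemma}

The second lemma says that a player can win her ties at almost no cost.
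Intuitively, she raises all her bids slightly and pays for this by occasionally bidding zero.

\begin{lemma}\label{lem-outbid}
    For every $F\in\mathcal{F}$, $i\in[n]$, $G\in\mathcal{F}_i$ and $\theta\in(0,1)$, there is $H\in\mathcal{F}_i$ with
    $U_i^-(H,F_{-i})\ge\theta\,U_i^+(G,F_{-i})$.
\end{lemma}
\begin{proof}
    Choose $\delta>0$ with $\theta(B_i+m\delta)=B_i$.
    On battlefield $j$, let $H$ draw $Y_j\sim G_j$, bid $Y_j+\delta$ with probability $\theta$, and bid $0$ otherwise.
    The expected total bid is at most $\theta(B_i+m\delta)=B_i$, so $H\in\mathcal{F}_i$.
    Whenever $Y_j$ is at least every opposing bid, $Y_j+\delta$ exceeds them all.
    Hence $w^-_{i,j}(H,F_{-i})\ge\theta\,w^+_{i,j}(G,F_{-i})$.
    Multiply by $v_{i,j}$ and sum over $j$.
\end{proof}

\section{Existence of Nash Equilibrium via Finite Games}
This section proves the theorem of \citet{liu}.

\begin{theorem}\label{thm-exist}
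    For any numbers of players and battlefields, any budgets $B_i>0$ and any valuations $v_{i,j}>0$, the GL game has a Nash equilibrium.
\end{theorem}

For each integer $k\ge1$, define a finite game $\mathcal{G}_k$ as follows:
\begin{itemize}
    \item The actions of player $i$ form a finite set $S_{i,k}\subseteq\mathcal{F}_i$ such that every element of $\mathcal{F}_i$ is within distance $1/k$ of $S_{i,k}$.
    Such a set exists because $\mathcal{F}_i$ is compact.
    \item Her payoff is $U_i$.
\end{itemize}
Thus a single action in $\mathcal{G}_k$ is a whole feasible strategy of the GL game.

\begin{lemma}\label{lem-finite}
    For every $k$, there is $F^k\in\mathcal{F}$ such that $U_i(H,F^k_{-i})\le U_i(F^k)$ for all $i\in[n]$ and $H\in S_{i,k}$.
\end{lemma}
\begin{proof}
    Every finite game has an equilibrium in mixed strategies \citep{nash}.
    Let $\sigma$ be one for $\mathcal{G}_k$, and put $F^k_i:=\sum_{H\in S_{i,k}}\sigma_i(H)\,H$, which lies in $\mathcal{F}_i$ by convexity.
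    Since $U_i$ is affine in each player's strategy, the expected payoffs of player $i$ under $\sigma$ and $(H,\sigma_{-i})$ are $U_i(F^k)$ and $U_i(H,F^k_{-i})$, respectively.
\end{proof}

We now take a limit of these profiles, bound the value of every deviation against it, and show that the limit attains the bound.

\begin{proof}[Proof of Theorem~\ref{thm-exist}]
    \emph{Step 1: the limit.}
    By compactness, we may pass to a subsequence along which $F^k\to F\in\mathcal{F}$ and each $w_{i,j}(F^k)$ converges to a number $p_{i,j}\in[0,1]$.
    Equation~\eqref{eq-sum}, the bound $w_{i,j}\le w^+_{i,j}$ and Lemma~\ref{lem-compact} give
    \begin{align}\label{eq-p}
        \sum\nolimits_{i\in[n]} p_{i,j}=1
        \quad\text{and}\quad
        p_{i,j}\le w^+_{i,j}(F).
    \end{align}
    Let $u_i:=\sum_j v_{i,j}\,p_{i,j}=\lim_k U_i(F^k)$.

    \emph{Step 2: no deviation earns more than $u_i$.}
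    Given $H\in\mathcal{F}_i$, choose $H^k\in S_{i,k}$ with $H^k\to H$.
    By Lemma~\ref{lem-compact}, the bound $U_i^-\le U_i$ and Lemma~\ref{lem-finite},
    \begin{align*}
        U_i^-(H,F_{-i})\le\liminf_k U_i^-(H^k,F^k_{-i})\le\lim_k U_i(F^k)=u_i.
    \end{align*}
    As $H$ is arbitrary, Lemma~\ref{lem-outbid} with $\theta\to1$ yields
    \begin{align}\label{eq-bound}
        U_i^+(G,F_{-i})\le u_i\quad\text{for all } i\in[n] \text{ and } G\in\mathcal{F}_i.
    \end{align}

    \emph{Step 3: the profile $F$ earns $u_i$.}
    Taking $G=F_i$ in \eqref{eq-bound} gives
    \begin{align*}
        \sum\nolimits_{j\in[m]} v_{i,j}\big(w^+_{i,j}(F)-p_{i,j}\big)\le0.
    \end{align*}
    Every term is nonnegative by \eqref{eq-p}, and $v_{i,j}>0$.
    Therefore $p_{i,j}=w^+_{i,j}(F)\ge w_{i,j}(F)$ for all $i$ and $j$.
    For fixed $j$, both $p_{i,j}$ and $w_{i,j}(F)$ sum to $1$ over $i$, so $p_{i,j}=w_{i,j}(F)$.
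    Hence $u_i=U_i(F)$, and by \eqref{eq-bound},
    \begin{align*}
        U_i(G,F_{-i})\le U_i^+(G,F_{-i})\le U_i(F)
    \end{align*}
    for all $i\in[n]$ and $G\in\mathcal{F}_i$.
    Thus $F$ is a Nash equilibrium.
\end{proof}

The proof has the following by-product.

\begin{corollary}\label{cor-ties}
    Under the profile $F$ above, every battlefield almost surely has a unique highest bidder.
    Moreover, $F$ is a Nash equilibrium under any rule that awards each battlefield to one of its highest bidders.
\end{corollary}
\begin{proof}
    The number of highest bidders on battlefield $j$ is at least $1$, and its mean is $\sum_i w^+_{i,j}(F)=\sum_i p_{i,j}=1$.
    So it equals $1$ almost surely.
    Under any such rule, player $i$ therefore earns $U_i^+(F)=u_i$ at $F$, while a deviation $G$ earns at most $U_i^+(G,F_{-i})\le u_i$.
\end{proof}

\paragraph{Remark on the proof approach.}
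The theorem could also be deduced from the general existence theorem of \citet{reny}.
The natural way to check its hypotheses uses Lemmas~\ref{lem-compact} and~\ref{lem-outbid} and the computation in Step~3, which is nearly all of the proof above.
Lemma~\ref{lem-finite} and the first display of Step~2 then suffice to replace that theorem by Nash's.
The step that depends on the GL budget constraint is Lemma~\ref{lem-outbid}.
Under the hard budgets of the Colonel Blotto game, the raised bids might be infeasible.

\section{Conclusion}
We proved that the multiplayer General Lotto game has a Nash equilibrium, using only Nash's theorem, weak convergence and one outbidding deviation.
The argument treats all numbers of players in the same way, and the equilibrium it produces does not depend on how ties are broken.
It does not describe the equilibrium distributions.
For their supports, their continuity and questions of uniqueness, we refer the reader to \citet{liu}.

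\begin{thebibliography}{99}

\bibitem[Alpern and Howard(2017)]{alpern}
S.~Alpern and J.~V. Howard.
Winner-take-all games: The strategic optimisation of rank.
\emph{Operations Research}, 65(5):1165--1176, 2017.

\bibitem[Bell and Cover(1980)]{bell}
R.~M. Bell and T.~M. Cover.
Competitive optimality of logarithmic investment.
\emph{Mathematics of Operations Research}, 5(2):161--166, 1980.

\bibitem[Bichler and Ghosh(2026)]{bichler}
M.~Bichler and A.~Ghosh.
The complexity of multiplayer Colonel Blotto games with player-specific values.
arXiv:2609.30019, 2026.

\bibitem[Billingsley(1999)]{billingsley}
P.~Billingsley.
\emph{Convergence of Probability Measures}.
Wiley, second edition, 1999.

\bibitem[Boix-Adser\`a et~al.(2020)]{boix}
E.~Boix-Adser\`a, B.~L. Edelman, and S.~Jayanti.
The multiplayer Colonel Blotto game.
arXiv:2002.05240, 2020.

\bibitem[Borel(1921)]{borel}
\'E.~Borel.
La th\'eorie du jeu et les \'equations int\'egrales \`a noyau sym\'etrique.
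\emph{Comptes Rendus de l'Acad\'emie des Sciences}, 173:1304--1308, 1921.

\bibitem[Govindan and Wilson(2010)]{govindan}
S.~Govindan and R.~Wilson.
Existence of equilibria in private-value auctions.
Working paper, 2010.

\bibitem[Hart(2008)]{hart}
S.~Hart.
Discrete Colonel Blotto and General Lotto games.
\emph{International Journal of Game Theory}, 36:441--460, 2008.

\bibitem[Jackson and Swinkels(2005)]{jackson}
M.~O. Jackson and J.~M. Swinkels.
Existence of equilibrium in single and double private value auctions.
\emph{Econometrica}, 73(1):93--139, 2005.

\bibitem[Kovenock and Roberson(2021)]{kovenock}
D.~Kovenock and B.~Roberson.
Generalizations of the General Lotto and Colonel Blotto games.
\emph{Economic Theory}, 71:997--1032, 2021.

\bibitem[Liu et~al.(2024)]{liu}
Y.~Liu, B.~Ni, W.~Shen, Z.~Wang, and J.~Zhang.
Multiplayer General Lotto game.
arXiv:2401.14613, 2024.

\bibitem[Myerson(1993)]{myerson}
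R.~B. Myerson.
Incentives to cultivate favored minorities under alternative electoral systems.
\emph{American Political Science Review}, 87(4):856--869, 1993.

\bibitem[Nash(1951)]{nash}
J.~Nash.
Non-cooperative games.
\emph{Annals of Mathematics}, 54(2):286--295, 1951.

\bibitem[Olszewski and Siegel(2023)]{olszewski}
W.~Olszewski and R.~Siegel.
Equilibrium existence in games with ties.
\emph{Theoretical Economics}, 18(2):481--502, 2023.

\bibitem[Reny(1999)]{reny}
P.~J. Reny.
On the existence of pure and mixed strategy Nash equilibria in discontinuous games.
\emph{Econometrica}, 67(5):1029--1056, 1999.

\bibitem[Simon and Zame(1990)]{simon}
L.~K. Simon and W.~R. Zame.
Discontinuous games and endogenous sharing rules.
\emph{Econometrica}, 58(4):861--872, 1990.

\bibitem[Whitmeyer(2026)]{whitmeyer}
M.~Whitmeyer.
Distributional competition.
arXiv:2601.22112, 2026.

\end{thebibliography}

\appendix
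\section{Proofs for Section 2}\label{appendix-sec-2}
\subsection{Proof of Lemma \ref{lem-compact}}
We use three standard facts about probability measures on $[0,\infty)^d$ \citep[Sections 2, 5 and 6]{billingsley}.
\begin{enumerate}
    \item[(a)] Weak convergence is metrizable, and every tight sequence has a weakly convergent subsequence (Prokhorov's theorem).
    \item[(b)] If each of finitely many sequences converges weakly, then their product measures converge weakly to the product of the limits.
    \item[(c)] If $\mu^k\to\mu$ weakly, then $\mu(O)\le\liminf_k\mu^k(O)$ for open $O$, and $\limsup_k\mu^k(C)\le\mu(C)$ for closed $C$ (the portmanteau theorem).
\end{enumerate}

\begin{proof}
    Take a sequence $(F_i^k)_k$ in $\mathcal{F}_i$.
    By Markov's inequality, $F^k_{i,j}$ puts mass at most $B_i/t$ on $(t,\infty)$, so each coordinate is tight.
    By (a), a subsequence converges to a tuple $F_i$ of probability distributions.
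    For every $t>0$, the function $\min(x,t)$ is bounded and continuous, so along this subsequence
    \begin{align*}
        \sum\nolimits_j\mathbb{E}_{X\sim F_{i,j}}[\min(X,t)]
        =\lim_k\sum\nolimits_j\mathbb{E}_{X\sim F^k_{i,j}}[\min(X,t)]\le B_i.
    \end{align*}
    Letting $t\to\infty$ gives $F_i\in\mathcal{F}_i$ by monotone convergence.
    Hence $\mathcal{F}_i$ is compact.

    If $F^k\to F$, then by (b) the joint distribution of the $n$ bids on battlefield $j$ converges weakly.
    The two inequalities are (c) for the open set $\{x: x_i>x_{i'}\text{ for all } i'\ne i\}$ and the closed set $\{x: x_i\ge x_{i'}\text{ for all } i'\ne i\}$.
\end{proof}

\end{document}
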